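\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Julia--Wolff--Carath\'eodory theorem and pseudoconvexity]{The Julia--Wolff--Carath\'eodory theorem on weakly pseudoconvex domains: a sharp Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega$ be a smooth bounded pseudoconvex domain in $\C^{n}$, not assumed convex or of finite type. If the size of the analytic discs in $\Omega$ satisfies a Dini condition at the boundary, then holomorphic maps into $\Omega$ obey the Hopf lemma and a Julia--Wolff--Carath\'eodory theorem for the normal derivative, with convergence in the mean. Examples in $\C^{2}$ with a single weakly pseudoconvex point show that the Dini condition cannot be weakened, and that the convergence need not be pointwise. On every smooth bounded pseudoconvex domain, a version of the theorem holds in which the boundary distance is divided by the holonomy of the D'Angelo form.
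\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Omega\subset\C^{n}$ be a bounded pseudoconvex domain with $C^{\infty}$ boundary. Denote by $\delta$ the boundary distance, and by $\nu(z)$ the inner unit normal at the boundary point nearest to $z$. For a holomorphic map $F:D\to\Omega$ and a point $p\in bD$, set
\begin{equation}\label{julia}
A=\liminf_{z\to p}\frac{\delta(F(z))}{\dist(z,bD)}\;.
\end{equation}
When both domains are the unit disc $\D$, the Hopf lemma says that $A>0$. The Julia--Wolff--Carath\'eodory theorem says that if $A<\infty$, then $F$ has a nontangential limit at $p$, and both the quotient in \eqref{julia} and $|F'|$ tend to $A$ nontangentially.

This theorem has been extended to the ball (\cite{Rudin}, Theorem 8.5.6), to strongly convex and strongly pseudoconvex domains (\cite{Abate90,Abate91}), and to convex domains of finite type (\cite{AbateTauraso,ArosioFiacchi}). The proofs rest on complex geodesics and on supporting functions, which a weakly pseudoconvex domain does not supply. Even the Hopf lemma is in question there. Its usual proof requires a plurisubharmonic defining function, and smooth ones need not exist locally (\cite{Fornaess79,Behrens85}). The bounded exhaustion function of \cite{DF77b} only bounds $\delta\circ F$ from below by a power of $\dist(\cdot,bD)$; see also \cite{Mercer}. Points of infinite type are known to behave badly in related problems; for instance, they can destroy Kobayashi completeness (\cite{Edigarian}).

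\smallskip

In this paper, we determine how much control of the boundary these two theorems need. The relevant quantity is
\[
M_{\Omega}(r)=\sup\{|g'(0)|\;:\;g:\D\to\Omega\text{ holomorphic},\ \delta(g(0))\leq r\}\;,
\]
and the relevant condition is
\begin{equation}\label{dini}
\int_{0}^{1}\frac{M_{\Omega}(r)}{r}\,dr<\infty\;.
\end{equation}
Condition \eqref{dini} was introduced in \cite{BharaliZimmer}. It holds on all domains of finite type and on many of infinite type.

Let $\Hp=\{\re t>0\}$. We say that a function $g$ \emph{tends to $\ell$ in the mean} if the functions $t\mapsto g(rt)$ converge to $\ell$ in $L^{1}_{loc}(\Hp)$ as $r\to0^{+}$.

\begin{theorem}\label{main}
Let $\Omega$ be a smooth bounded pseudoconvex domain in $\C^{n}$ that satisfies \eqref{dini}. Let $D\subset\C^{m}$ be a domain whose boundary is $C^{2}$ near $p$, with inner unit normal $\nu_{p}$, and let $F:D\to\Omega$ be holomorphic. Then $A>0$. If $A<\infty$, then $F$ has a nontangential limit in $b\Omega$ at $p$, and both
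\[
\frac{\delta(F(p+t\nu_{p}))}{\re t}\qquad\text{and}\qquad\big\langle F'(p+t\nu_{p})\nu_{p}\,,\,\nu(F(p+t\nu_{p}))\big\rangle
\]
tend to $A$ in the mean.
\end{theorem}

By compactness of $bD$, the first assertion gives a uniform Hopf lemma.

\begin{corollary}\label{hopf}
If $\Omega$ is as in Theorem \ref{main} and $D$ is bounded with $C^{2}$ boundary, then every holomorphic map $F:D\to\Omega$ satisfies $\delta\circ F\geq c\,\dist(\cdot,bD)$ for some $c>0$.
\end{corollary}

Neither the hypothesis nor the mode of convergence in Theorem \ref{main} can be improved, even for maps that are continuous at the point in question.

\begin{theorem}\label{examples}
In each of the following cases there are a smooth bounded pseudoconvex domain $\Omega\subset\C^{2}$, strictly pseudoconvex except at one point $q$, and a holomorphic map $f:\Hp\to\Omega$ with $\lim_{t\to0}f(t)=q$, such that $Q(x)=\delta(f(x))/x$ behaves as stated when $x\to0^{+}$.
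\begin{enumerate}
\item[(a)] Let $R:[0,\infty)\to(0,1]$ be nonincreasing, with $R(T)\geq c(1+T)^{-2}$ and $\int_{0}^{\infty}R=\infty$. We can have $M_{\Omega}(e^{-T})\leq CR(T)$, $\liminf Q=0$, and $\limsup Q=\infty$.
\item[(b)] Let $h\in C^{1}([0,\infty))$ be real, with $h'\to0$ at infinity. We can have $Q(x)\sim c\,e^{h(\log(1/x))}$ for some $c>0$.
\item[(c)] We can have \eqref{dini}, $\liminf Q<\infty$, and $\limsup Q=\infty$.
\end{enumerate}
\end{theorem}

\emph{Remark:} In (a), there is no negative plurisubharmonic function on $\Omega$ near $q$ that is $O(\delta)$, by the classical Hopf lemma applied to its composition with $f$. So this domain has no local plurisubharmonic defining function at $q$ that is even Lipschitz.

\smallskip

The failure in (a) and (b) is caused by the D'Angelo form $\alpha$, whose definition is recalled in section \ref{pre}. For $f:\Hp\to\Omega$, put
\begin{equation}\label{lambda}
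\lambda(t)=\exp\int_{1}^{t}f^{*}\alpha\;,
\end{equation}
where the path runs along the real axis to $|t|$ and then along a circle centered at $0$. Once this factor is divided out, no condition on the domain is needed.

\begin{theorem}\label{twisted}
Let $\Omega$ be any smooth bounded pseudoconvex domain in $\C^{n}$. Let $f:\Hp\to\Omega$ be holomorphic, with $\delta(f(x))=O(x^{a})$ as $x\to0^{+}$ for some $a>0$. Then there is $\ell\in(0,\infty]$ such that in every Stolz angle
\[
\liminf_{t\to0}\frac{\delta(f(t))}{\lambda(t)\re t}=\ell\;.
\]
If $\ell<\infty$, then this quotient and $\theta(f')/\lambda$ tend to $\ell$ in the mean. Here $\theta$ is the conormal form defined in \eqref{forms}.
\end{theorem}

When $f$ has a limit along the real axis, the derivative of $T\mapsto\log\lambda(e^{-T})$ tends to zero. This is exactly the condition on $h$ in Theorem \ref{examples}(b). The same estimates give the following Hopf lemma, which is optimal by (b).

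\begin{corollary}\label{epshopf}
Let $\Omega$ be any smooth bounded pseudoconvex domain, and suppose that the holomorphic map $f:\Hp\to\Omega$ has a limit as $x\to0^{+}$. Then for each $\varepsilon>0$ we have $\delta(f(x))\geq x^{1+\varepsilon}$ for small $x$.
\end{corollary}

The theorems cited above also treat tangential components of $F'$ and wider approach regions. We do not consider those here.

\smallskip

The proofs have two ingredients. The first is that $\alpha$ is closed on the null space of the Levi form (\cite{BoasStraube93}), and that it determines the normal derivative of the Levi form there. The latter fact underlies the formulas for the Diederich--Forn\ae ss index in \cite{Liu19,Yum21,AdachiYum}. We need both facts with error terms (Lemma \ref{geometry}). The second ingredient is that on a smooth pseudoconvex domain, these error terms are small along \emph{every} analytic disc near the boundary. As a result, $(\delta\circ f)/\lambda$ is superharmonic up to a small relative error, on a range of scales that is a power of $\delta$. It can therefore stand in for a plurisubharmonic defining function. The examples adapt the rotating fibers of the worm domain (\cite{DF77a}): we produce holonomy along loops that shrink to a point.

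\smallskip

Section \ref{pre} fixes notation and proves the pointwise estimates. Section \ref{discs} contains the central estimate, Proposition \ref{mono}. The positive results are proved in section \ref{proof}, and the examples are constructed in section \ref{construction}.

\section{Notation and Preliminaries}\label{pre}

We modify $\delta$ away from the boundary so that it is smooth on $\overline{\Omega}$ and positive on $\Omega$. Constants $c$, $C$, and those implicit in $\lesssim$, may depend on $\Omega$ and may change from line to line.

Near $b\Omega$ we have $\nu=2(\partial\delta/\partial\overline{z_{j}})_{j}$, and we use this formula on all of $\Omega$. For $X\in\C^{n}$ set
\begin{equation}\label{forms}
\theta_{0}(X)=2\partial\delta(X)=\langle X,\nu\rangle\;,\qquad\omega(X)=2\sum_{j,k}\delta_{j\overline{k}}X_{j}\overline{\nu_{k}}\;,\qquad\theta=\theta_{0}-2\delta\omega\;.
\end{equation}
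The D'Angelo form is $\alpha=\omega+\overline{\omega}$ (see \cite{Straube10}, section 5.9; sign conventions vary). As real one--forms,
\begin{equation}\label{dd}
d\delta-\delta\alpha=\re\theta\;.
\end{equation}

Near the boundary, write $X^{T}=X-\theta_{0}(X)\nu$. Let $L(X,Y)=-2\sum\delta_{j\overline{k}}X^{T}_{j}\overline{Y^{T}_{k}}$, with the derivatives taken at the nearest boundary point. This is the Levi form, so $L\geq0$. We put
\[
|X|_{L}=L(X,X)^{1/2}\;,\qquad[X]=|X|_{L}+|\theta_{0}(X)|+\delta|X|\;.
\]
For constant vectors $X,Y$, let $\overline{Y}$ act as $\sum\overline{Y_{k}}\,\partial/\partial\overline{z_{k}}$, and define
\[
S(X,Y)=\overline{Y}(\theta(X))-\overline{\omega(Y)}\,\theta(X)\;.
\]

\begin{lemma}\label{geometry}
Near $b\Omega$,
\begin{equation}\label{closed}
|d\alpha(X,Y)|\lesssim[X]|Y|+[Y]|X|\;,
\end{equation}
where $X,Y$ are regarded as real tangent vectors, and
\begin{equation}\label{S}
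|S(X,X)+L(X,X)|\lesssim\delta[X]|X|+|\theta_{0}(X)|^{2}\;.
\end{equation}
\end{lemma}

\begin{proof}
A nonnegative smooth function $g$ on $b\Omega$ satisfies $|\nabla g|^{2}\lesssim g\|g\|_{C^{2}}$. Apply this to $L(X,X)$ and polarize. For constant $X,Y$ and derivatives along $b\Omega$, this gives
\begin{equation}\label{glaeser}
|\nabla L(X,Y)|\lesssim|X|_{L}|Y|+|Y|_{L}|X|\;.
\end{equation}
Splitting $X$ and $Y$ into tangential and normal parts, we find on $b\Omega$
\begin{equation}\label{hess}
\overline{Y}(\theta_{0}(X))=-L(X,Y)+\omega(X)\overline{\theta_{0}(Y)}+\theta_{0}(X)\overline{\omega(Y)}-\omega(\nu)\theta_{0}(X)\overline{\theta_{0}(Y)}\;.
\end{equation}

The restriction of $\theta_{0}$ to $b\Omega$ is $i\vartheta$ with $\vartheta$ real. By \eqref{hess}, $d\vartheta=\alpha\wedge\vartheta+\Lambda$, where $\Lambda$ is the two--form $-iL$. Differentiating gives $d\alpha\wedge\vartheta=\alpha\wedge\Lambda-d\Lambda$. Contract with the field $T=i\nu$, for which $\vartheta(T)=1$ and $\iota_{T}\Lambda=0$. For complex tangential $X,Y$ we get
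\[
d\alpha(X,Y)=\alpha(T)\Lambda(X,Y)-(\mathcal{L}_{T}\Lambda)(X,Y)\;.
\]
By \eqref{glaeser} and the Cauchy--Schwarz inequality for $L$, this is $O(|X|_{L}|Y|+|Y|_{L}|X|)$. Normal components, and the passage to interior points, account for the remaining terms in \eqref{closed}.

By \eqref{hess} again, on $b\Omega$
\begin{equation}\label{Sb}
S(X,Y)=-L(X,Y)-\omega(\nu)\theta_{0}(X)\overline{\theta_{0}(Y)}\;.
\end{equation}
In view of Taylor's formula along the normal, \eqref{S} follows if the normal derivative of $S(X,X)$ at $p\in b\Omega$ is $O(|X|_{L}|X|)$ whenever $X$ is complex tangential at $p$. Put $Z=\nu(p)$. The normal derivative is $2\overline{Z}$ plus a multiple of the derivative in the tangential direction $iZ$. The latter derivative satisfies the required bound by \eqref{Sb} and \eqref{glaeser}.

For the former, the definition of $S$ and $\theta(X)(p)=0$ give, at $p$,
\[
\overline{Z}S(X,X)-\overline{X}S(X,Z)=\overline{\omega(Z)}S(X,X)-\overline{\omega(X)}S(X,Z)=O(|X|_{L}|X|)\;.
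\]
Since $\overline{X}$ is tangential, $\overline{X}S(X,Z)$ can be computed from \eqref{Sb}. Both $Z^{T}$ and $\theta_{0}(X)$ vanish at $p$, and $\overline{X}(\theta_{0}(X))=-L(X,X)$ there. So this term is also $O(|X|_{L}|X|)$.
\end{proof}

Pseudoconvexity will also be used through the theorem of Diederich and Forn\ae ss (\cite{DF77b}): there are $\eta>0$ and a plurisubharmonic function $\varrho<0$ on $\Omega$ with $-\varrho\approx\delta^{\eta}$. For $N\geq2$, set
\[
K_{N}=\{t:|t|\leq N,\ \re t\geq1/N\}\;.
\]

\begin{lemma}\label{harnack}
There is $C$ such that for all $\varepsilon>0$, all holomorphic $f:\Hp\to\Omega$, and all $t,t'\in K_{N}$,
\begin{equation}\label{values}
\delta(f(t))\leq C_{\varepsilon}N^{C}\delta(f(t'))^{1-\varepsilon}\;.
\end{equation}
Moreover, if $g:\D\to\Omega$ is holomorphic and $\delta=\delta(g(0))$ is small, then
\begin{equation}\label{deriv}
|\theta_{0}(g'(0))|\lesssim\delta^{9/10}\;,\qquad[g'(0)]\lesssim\delta^{2/5}\;.
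\end{equation}
\end{lemma}

\begin{proof}
Let $d=\delta(f(t))$. By Cauchy's estimates, the positive superharmonic function $-\varrho\circ f$ is $\gtrsim d^{\eta}$ on the disc of radius $cd/N$ about $t$. Comparison with the Green function of $\Hp$ with pole $t$ gives
\[
\delta(f(t'))^{\eta}\gtrsim d^{\eta}N^{-C}/\log(CN/d)\;,
\]
which implies \eqref{values}.

In particular, $\delta\circ g\leq C_{\varepsilon}\delta^{1-\varepsilon}$ on $\frac12\D$. All derivatives of $\delta\circ g$ are bounded there, uniformly in $g$. By interpolation, the derivatives of order one and two are $O(\delta^{9/10})$ at $0$. The first order derivatives give the first estimate in \eqref{deriv}. The Laplacian, together with \eqref{hess}, then gives $L(g'(0),g'(0))\lesssim\delta^{9/10}$.
\end{proof}

For lower bounds on the Kobayashi metric in the normal direction related to \eqref{deriv}, see \cite{FornaessLee}. We also note that the classical Hopf lemma, applied to $\varrho\circ f$, gives
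\begin{equation}\label{crude}
\delta(f(r))\geq c\,r^{1/\eta}\;,\qquad0<r\leq1\;,
\end{equation}
where $c$ depends only on $\Omega$ and on a lower bound for $\delta(f(1))$.

\section{D'Angelo forms and estimates on analytic discs}\label{discs}

For a holomorphic map $f:\Hp\to\Omega$, let $\lambda$ be as in \eqref{lambda}, and set
\[
u=(\delta\circ f)/\lambda\;,\qquad g=\theta(f')/\lambda\;.
\]
Replacing $f(t)$ by $f(rt)$ multiplies $\lambda(rt)$ by a constant. So the next lemma applies at every scale.

\begin{lemma}\label{super}
There is $b>0$ with the following property. Suppose that $\delta_{0}=\delta(f(1))$ is small, and let $N=\delta_{0}^{-b}$. Then there is a positive superharmonic function $\widetilde{u}$ on the interior of $K_{N}$ such that
\begin{equation}\label{approx}
|u-\widetilde{u}|\leq\delta_{0}^{1/10}u\;,\qquad\|2\partial_{t}\widetilde{u}-g\|_{L^{2}(K_{N})}\leq\delta_{0}^{1/10}u(1)\;.
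\end{equation}
Moreover,
\begin{equation}\label{weak}
u(t)\gtrsim\frac{u(1)\re t}{\log(1/\delta_{0})}\qquad\text{if }\tfrac12\leq|t|\leq1\text{ and }\re t\geq2/N\;.
\end{equation}
\end{lemma}

\begin{proof}
Multiply $\lambda$ by $\delta_{0}$, so that $u(1)=1$. Since $|f'|\lesssim1/\re t$, we have $N^{-C}\leq\lambda/\delta_{0}\leq N^{C}$ on $K_{N}$. By \eqref{values}, $f(K_{N})$ is close to $b\Omega$ if $b$ is small, and both $u$ and $1/u$ are at most $C_{\varepsilon}N^{C}\delta_{0}^{-\varepsilon}$ on $K_{N}$. Applying \eqref{deriv} to discs of radius $1/N$ gives
\[
[f']\lesssim N^{C}\delta_{0}^{1/3}\;,\qquad|\theta_{0}(f')|\lesssim N^{C}\delta_{0}^{7/8}\;,\qquad|g|\lesssim N^{C}\delta_{0}^{-1/8}\;.
\]
By \eqref{closed} and Stokes' theorem, the one--form $e=d\log\lambda-f^{*}\alpha$ satisfies $|e|\lesssim N^{C}\delta_{0}^{1/3}$.

Write $t=x+iy$, and let $E$ stand for $N^{C}\delta_{0}^{1/5}$. From \eqref{dd} and the definition of $S$,
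\[
u_{x}=\re g+O(E)\;,\qquad u_{y}=\re(ig)+O(E)\;,\qquad\partial_{\overline{t}}g=\frac{S(f',f')}{\lambda}+O(|e||g|)\;.
\]
By \eqref{S}, the last expression is $-L(f',f')/\lambda+O(E)$. Because $L\geq0$, it follows that
\[
\Delta u\leq V_{0}+\operatorname{div}V\;,\qquad|V_{0}|+|V|\lesssim E\;.
\]
Extend $V_{0}$ and $V$ by zero outside $K_{N}$, and subtract the Newtonian potential of $V_{0}+\operatorname{div}V$ from $u$. The result $\widetilde{u}$ is superharmonic. On $K_{N}$, the potential is $O(N^{C}E)$ uniformly and in $W^{1,2}$. This proves \eqref{approx} for small $b$.

Finally, $\widetilde{u}\geq1/2$ on the disc of radius $c\delta_{0}$ about $1$. Comparison with the Green function of $K_{N}$ gives \eqref{weak}.
\end{proof}

To pass from one scale to the next, we use a region that is tangent to $b\Hp$ at $0$. For $\beta\in(0,1)$, let
\[
P(t)=t+t^{1+\beta}\;,\qquad\mathcal{R}=\{t\in\Hp:|t|<1,\ \re P(t)>0\}\;.
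\]
On $\mathcal{R}$ we have $\re t\geq c_{\beta}|t|^{1+\beta}$ and $\re P\leq2\re t$. In Stolz angles, $\re P\sim\re t$ as $t\to0$. Define
\[
m(r)=\inf\{u(t)/\re P(t)\;:\;t\in\mathcal{R},\ |t|=r\}\;.
\]

\begin{proposition}\label{mono}
Given $a>0$, there are $\beta,c,r_{0}>0$ such that the following holds. If $r\leq r_{0}$ and $\delta(f(r))\leq r^{a}$, then
\begin{equation}\label{mbounds}
\frac{c\,u(r)}{r\log(1/r)}\leq m(r)\leq\frac{u(r)}{r}\;,
\end{equation}
and
\begin{equation}\label{mmono}
m(r')\geq(1-r^{c})\,m(r)\;,\qquad r/2\leq r'\leq r\;.
\end{equation}
The constants depend on $f$ only through a lower bound for $\delta(f(1))$.
\end{proposition}

\begin{proof}
Take $\beta<\min(ab/8,1/2)$, and apply Lemma \ref{super} to $f(r\,\cdot)$. Then $N\geq r^{-ab}$, and by \eqref{crude}, $\log(1/\delta_{0})\lesssim\log(1/r)$. Set $s=r^{1+3\beta}$. The set $U=\mathcal{R}\cap\{s\leq|t|\leq r\}$ is relatively compact in the interior of $rK_{N}$. The lower bound in \eqref{mbounds} follows from \eqref{weak}, and the upper bound follows by taking $t=r$.

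We compare $\widetilde{u}$ with the harmonic function $(1-r^{a/10})\,m(r)(\re P-2s)$. The latter is at most $\widetilde{u}$ on the outer arc of $bU$, and it is nonpositive on the rest of $bU$. The minimum principle and \eqref{approx} give
\[
(1+r^{a/10})\,u(t)+2s\,m(r)\geq(1-r^{a/10})\,m(r)\re P(t)\;,\qquad t\in U\;.
\]
If $|t|=r'$, then $u(t)\gtrsim r^{\beta}u(r)/\log(1/r)$ by \eqref{weak}. Therefore
\[
s\,m(r)\leq r^{3\beta}u(r)\lesssim r^{\beta}u(t)\;.
\]
Divide by $\re P(t)$ and take the infimum to obtain \eqref{mmono}.
\end{proof}

The errors in \eqref{mmono} are summable over dyadic scales. So if $r\leq r_{0}$ and $\delta(f(s))\leq s^{a}$ for all $s\in[x,r]$, then
\begin{equation}\label{iterate}
m(r)\leq(1+Cr^{c})\,m(x)\;.
\end{equation}

\section{Proofs of Theorems \ref{twisted} and \ref{main}}\label{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
After decreasing $a$, we have $\delta(f(x))\leq x^{a}$ for small $x$. By \eqref{iterate}, the limit $\ell=\lim_{r\to0}m(r)$ exists in $(0,\infty]$. By the definition of $m$, $\liminf u/\re t\geq\ell$ in every Stolz angle. This finishes the proof when $\ell=\infty$.

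Assume that $\ell<\infty$, and fix a compact set $K\subset\Hp$. Choose $B>2$ with $K\subset\{2/B<|t|<B/2\}$. Let $\widetilde{u}_{r}$ be the superharmonic approximation of $u$ at scale $r$ given by Lemma \ref{super}. Since $m\to\ell$, there are numbers $\ell_{r}\to\ell$ such that
\[
W_{r}(t)=r^{-1}\big(\widetilde{u}_{r}(rt)-\ell_{r}\re P(rt)\big)
\]
is nonnegative and superharmonic on $\{t:rt\in\mathcal{R},\ 1/B<|t|<B\}$.

In the conformal coordinate $P(rt)/r$, these regions have their sides on the imaginary axis, and they converge to a half annulus. The weak Harnack inequality and the Hopf lemma therefore hold on them with uniform constants, and they give
\[
W_{r}(t)\geq c_{K}\,\|W_{r}\|_{L^{1}(K)}\;r^{-1}\re P(rt)\;,\qquad|t|=1\;.
\]
Consequently $m(r)\geq(1-o(1))(\ell_{r}+c_{K}\|W_{r}\|_{L^{1}(K)})$, and so $\|W_{r}\|_{L^{1}(K)}\to0$.

Thus $r^{-1}\widetilde{u}_{r}(rt)$ converges to $\ell\re t$ in $L^{1}_{loc}(\Hp)$. By \eqref{approx}, so does $r^{-1}u(rt)$. In particular, the lower limit in each Stolz angle equals $\ell$.

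For superharmonic functions, convergence in $L^{1}_{loc}$ implies convergence of the gradients in $L^{1}_{loc}$. Also $u(r)/r\lesssim\log(1/r)$ by \eqref{mbounds}. The second estimate in \eqref{approx} now shows that $g$ tends to $\ell$ in the mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $A<\infty$. Choose $z_{j}\to p$ along which the quotient in \eqref{julia} tends to $A$. Let $p_{j}$ be the boundary point nearest to $z_{j}$. For a fixed small $d>0$, the maps
\[
f_{j}(t)=F\Big(p_{j}+\frac{t}{1+t/d}\,\nu_{p_{j}}\Big)
\]
are defined on $\Hp$. They converge locally uniformly to the corresponding map $f$ at $p$. There are $x_{j}\to0^{+}$ with $f_{j}(x_{j})=F(z_{j})$, and $\delta(f_{j}(x_{j}))/x_{j}\to A$.

Let $\lambda_{j}$, $u_{j}$, $m_{j}$ be the functions associated with $f_{j}$, for $a=1/2$. We normalize them by $\lambda_{j}(x_{j})=1$.

Suppose that $r\leq r_{0}$ and $\delta(f_{j}(x))\leq x^{1/2}$ on $[x_{j},r]$. On this interval $x|f_{j}'(x)|\leq M_{\Omega}(x^{1/2})$. Hence
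\[
|\log\lambda_{j}(r)|\leq I(r):=C\int_{0}^{r}M_{\Omega}(x^{1/2})\,\frac{dx}{x}\;,
\]
and $I(r)\to0$ as $r\to0$, by \eqref{dini}. By \eqref{iterate} and \eqref{mbounds},
\begin{equation}\label{mj}
m_{j}(r)\leq(1+Cr^{c})\,\frac{\delta(f_{j}(x_{j}))}{x_{j}}\;,
\end{equation}
and so $\delta(f_{j}(r))\lesssim(A+1)\,r\log(1/r)$. The last bound is smaller than $r^{1/2}$ for $r\leq r_{1}$, with $r_{1}$ independent of $j$. By continuity, the supposition, and with it \eqref{mj}, holds for all $r\in[x_{j},r_{1}]$ when $j$ is large.

Let $j\to\infty$. We obtain $\delta(f(x))\leq x^{1/2}$ on $(0,r_{1}]$, so Theorem \ref{twisted} applies to $f$. Also $\int_{0}^{r_{1}}|f'(x)|\,dx<\infty$, so $f(x)$ has a limit in $b\Omega$. By the Lindel\"of principle (\cite{Cirka}), a bounded holomorphic function with a limit along the normal has the same nontangential limit. This gives the limit of $F$.

Likewise, $tf'(t)\to0$ in Stolz angles, and $\lambda$ has a positive nontangential limit. Normalize this limit to be $1$. For fixed $r$, the maps $f_{j}$ converge to $f$ uniformly near the arc $\mathcal{R}\cap\{|t|=r\}$. So \eqref{mj} yields
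\[
m(r)\leq e^{2I(r)}(1+Cr^{c})A\;.
\]
Therefore $0<\ell\leq A$. On the other hand, $\ell$ is the lower limit of the quotient in \eqref{julia} along a Stolz angle in the normal disc, so $\ell\geq A$. Hence $A=\ell>0$.

Finally, $\theta_{0}(f')-\theta(f')=2\delta\,\omega(f')$ tends to zero in the mean, because $(\delta\circ f)/\re t$ converges in the mean and $tf'(t)\to0$. The substitution $t\mapsto t/(1+t/d)$ does not affect limits in the mean. Both remaining assertions thus follow from Theorem \ref{twisted}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{epshopf}]
By Lindel\"of's theorem and Cauchy's estimates, $xf'(x)\to0$. So $\lambda(x)/\lambda(r)\geq x^{o(1)}$ as $x\to0$, uniformly for $r\in[x,1]$.

We may assume that $\delta(f(x))<x^{1/2}$. Let $r\leq r_{0}$ be maximal with $\delta(f(s))\leq s^{1/2}$ on $[x,r]$. Then $\delta(f(r))\geq c\,r^{1/2}$, with $c$ depending on $f$. By \eqref{mbounds} and \eqref{iterate},
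\[
\frac{\delta(f(x))}{x}\gtrsim\frac{\lambda(x)}{\lambda(r)}\,\frac{\delta(f(r))}{r\log(1/r)}\geq x^{o(1)}\;.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{examples}}\label{construction}

We use coordinates $(z,w)$ in $\C^{2}$. In each case we first construct a pseudoconvex hypersurface and a map into one side of it. We then close up the hypersurface by adding a convex function to its defining function.

\subsection*{Closing up}
A compact set $\Sigma\subset\C$ is \emph{porous} if every disc of radius $r\leq1$ contains a point at distance at least $cr$ from $\Sigma$. Let $R$ be nonincreasing, with $c(1+T)^{-2}\leq R(T)\leq1$. Set
\[
\mu_{R}=\sum_{k\geq0}e^{-k}\kappa_{k}\;,
\]
where $0\leq\kappa_{k}\leq1$, $\kappa_{k}=1$ where $\dist(\cdot,\Sigma)\geq R(k)$, $\kappa_{k}=0$ where $\dist(\cdot,\Sigma)\leq R(k)/2$, and $\|\kappa_{k}\|_{C^{l}}\leq C_{l}R(k)^{-l}$. Then $\mu_{R}$ is smooth, and
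\begin{equation}\label{mu}
\begin{aligned}
\mu_{R}(w)&\geq e^{-k}&&\text{if }\dist(w,\Sigma)\geq R(k)\;,\\
\mu_{R}(w)&\lesssim e^{-10T}&&\text{if }\dist(w,\Sigma)\leq R(10T)/4\;.
\end{aligned}
\end{equation}

\begin{lemma}\label{closing}
Let $\rho_{0}$ be smooth near the closure of the ball $B(q,r)\subset\C^{2}$, with $\rho_{0}(q)=0$ and $\partial\rho_{0}/\partial z(q)\neq0$. Assume that on this ball
\begin{equation}\label{range}
\partial\overline{\partial}\rho_{0}(X,\overline{X})\geq\mu(w)|X_{w}|^{2}-C_{0}\big(|\rho_{0}||X|^{2}+|\partial\rho_{0}(X)||X|\big)\;,
\end{equation}
where $\mu\geq0$ and $C_{0}(r+r^{2})<1$. Let $f:\Hp\to B(q,r/2)$ be holomorphic, with $f(t)\to q$ as $t\to0$. Suppose that $\rho_{0}\circ f\leq-e$, where the positive function $e$ is bounded away from zero on each set $\{|t|\geq s\}$, $s>0$.

Then $f(\Hp)$ lies in a smooth bounded pseudoconvex domain $\Omega$ that is strictly pseudoconvex except possibly at $q$, and for some $c>0$
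\begin{equation}\label{depth}
\delta(f(t))=(c+o(1))\big(|\rho_{0}(f(t))|+O(e(t))\big)\;,\qquad t\to0\;.
\end{equation}
If $\mu=\mu_{R}$ and $\Sigma$ is porous, then $M_{\Omega}(e^{-T})\lesssim R(\lfloor T/4\rfloor)$.
\end{lemma}

\begin{proof}
The function $s\mapsto\inf\{e(t):|f(t)-q|^{2}\geq s\}$ is positive for $s>0$. So we can choose a smooth convex function $G$ on $\mathbb{R}$, vanishing on $(-\infty,0]$ and positive on $(0,\infty)$, such that $v=G(|\cdot-q|^{2})$ satisfies
\[
v\circ f\leq e/2\;,\qquad v>2\sup|\rho_{0}|\ \text{ on }bB(q,r)\;.
\]
For example, take a rapidly convergent sum of translates of one such convex function.

By Sard's theorem, we may multiply $v$ by a number in $[1/2,1]$ so that $0$ is a regular value of $\rho=\rho_{0}+v$. Let $\Omega$ be the component of $\{\rho<0\}$ in the ball that contains $f(\Hp)$. Then \eqref{depth} holds.

Let $X$ be complex tangential at a point of $b\Omega$. At that point
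\[
|\rho_{0}|=v\leq r^{2}G'\;,\qquad|\partial\rho_{0}(X)|=|\partial v(X)|\leq rG'|X|\;,\qquad\partial\overline{\partial}v(X,\overline{X})\geq G'|X|^{2}\;.
\]
By \eqref{range}, the Levi form is at least $\mu|X_{w}|^{2}+cG'|X|^{2}$. This proves the statements on pseudoconvexity.

Now let $\mu=\mu_{R}$, and let $g=(z,w):\D\to\Omega$ be holomorphic, with $\delta=\delta(g(0))=e^{-T}$ small. Away from $q$, \eqref{deriv} and strict pseudoconvexity give $|g'(0)|\lesssim\delta^{2/5}$. Near $q$ they give $|g'(0)|\lesssim|w'(0)|+\delta^{2/5}$. So it suffices to estimate $s=|w'(0)|$, and we may assume that $s\geq\delta^{1/10}$.

By Lemma \ref{harnack} and the bound on the Levi form, $\mu_{R}(w)|w'|^{2}\lesssim\delta^{1/2}$ on $\frac12\D$. By Bloch's theorem and porosity, there is a point in $\frac12\D$ where $|w'|\gtrsim s$ and $\dist(w,\Sigma)\gtrsim s$. At this point $\mu_{R}\lesssim\delta^{3/10}$. The first part of \eqref{mu} now gives $s\lesssim R(\lfloor T/4\rfloor)$.
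\end{proof}

In what follows, $k(t)=t/(1+t)$. On $\Hp$ we have $|k|\approx\min(1,|t|)$ and $\re k\geq|k|^{2}$.

\begin{proof}[Proof of (a) and (b)]
In case (a), we replace $R(T)$ by $R(5T)$. It then suffices to prove the bound for $M_{\Omega}$ in the form given by Lemma \ref{closing}.

\smallskip

\emph{The hypersurface.} Write $w=e^{-\sigma}$. In the $\sigma$--plane, let $\Gamma$ be the union of $[1,\infty)$ and the circles $C_{j}^{\pm}=\{|\sigma-j\mp i/4|=1/4\}$, $j\geq1$. The set $\Sigma=e^{-\Gamma}\cup\{0\}$ is porous. Put $\mu=\mu_{R}$ in case (a), and $\mu=0$ in case (b).

Let $D_{j}^{\pm}$ be the image in the $w$--plane of the disc $\{|\sigma-j\mp i/4|\leq1/10\}$. Choose smooth functions $\mu^{\pm}\geq0$ on $\C$, supported in $\{0\}\cup\bigcup_{j}D_{j}^{\pm}$, such that $\mu^{\pm}$ does not vanish identically on any $D_{j}^{\pm}$. On a small disc about $w=0$, solve the real elliptic equations
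\[
\psi_{w\overline{w}}=\mu^{+}\;,\qquad\mathcal{E}\varphi:=\varphi_{w\overline{w}}+2\re(i\varphi_{w}\psi_{\overline{w}})+|\psi_{w}|^{2}\varphi=\mu^{+}+\mu^{-}+\mu\;.
\]
The solutions are smooth. Set
\[
\rho_{0}=\varphi(w)-\re\big(ze^{-i\psi(w)}\big)\;,\qquad y=\im\big(ze^{-i\psi(w)}\big)\;,\qquad q=\big(\varphi(0)e^{i\psi(0)},0\big)\;.
\]

To compute the Levi form at a point $(z_{0},w_{0})$ of $\{\rho_{0}=0\}$, write
\[
\psi=\re\Psi+\mu^{+}(w_{0})|w-w_{0}|^{2}+O(|w-w_{0}|^{3})\;,
\]
where $\Psi$ is a holomorphic polynomial that is real at $w_{0}$. Up to terms of third order,
\[
\rho_{0}e^{\im\Psi}=\varphi e^{\im\Psi}-\re(ze^{-i\Psi})-y\,\mu^{+}(w_{0})|w-w_{0}|^{2}\;.
\]
So the Levi form is $(\mathcal{E}\varphi-y\mu^{+})|X_{w}|^{2}$, which is at least $\mu|X_{w}|^{2}$ when $|y|\leq1$. Projecting points and vectors onto the hypersurface and its complex tangent space, we obtain \eqref{range} on a small ball about $q$ (compare \cite{Range81}). Fix its radius $r$ so that $C_{0}(r+r^{2})<1$.

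\smallskip

\emph{Lifting paths.} Consider paths $\sigma$ within distance $1/8$ of $\Gamma$. Their images avoid the discs $D_{j}^{\pm}$, so $\psi$ is harmonic near them. Let $\chi$ be its conjugate function, continued along the path, and put $\Psi=\psi+i\chi$. The function $U=\varphi e^{\chi}$ satisfies $U_{w\overline{w}}=e^{\chi}\mathcal{E}\varphi$. Let $Y=\int*dU$ along the path, and set $G_{0}=U+iY$. The point $(e^{i\Psi}G_{0},w)$ lies on $\{\rho_{0}=0\}$, and its $y$--coordinate is $e^{-\chi}Y$. Along the path,
\begin{equation}\label{ode}
d\chi=*d\psi\;,\qquad dy=-y*d\psi+*d\varphi-\varphi\,d\psi\;.
\end{equation}
In particular, $|d\chi|+|dy|\lesssim|dw|$ as long as $|y|\leq1$.

By Green's formula, one turn around $C_{j}^{+}$ changes $\chi$ by $\pm a_{j}$, according to the direction, with $0<a_{j}\lesssim e^{-j}$. The function $\psi$ is harmonic inside $C_{j}^{-}$. So one turn around $C_{j}^{-}$ leaves $\chi$ unchanged, and it changes $y$ by $\pm b_{j}$, with $0<b_{j}\lesssim e^{-j}$.

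Start at $\sigma=j$ with $|y|\lesssim e^{-j}$. A \emph{cycle} consists of one turn around $C_{j}^{+}$, in either direction, followed by as many turns around $C_{j}^{-}$ as are needed to achieve $|y|\leq b_{j}$. A cycle changes $\chi$ by $\pm a_{j}$, and its length is bounded by a number $l_{j}$. During a cycle, $y$ and the change in $\chi$ remain $O(e^{-j})$. The same holds when we move along the real axis from $j$ to $j+1$.

\smallskip

\emph{The path.} We construct $\gamma:\mathbb{R}\to\Gamma$, depending on a small number $\epsilon_{0}$ and on large numbers $j_{0}$ and $T_{0}$. For $T\leq T_{0}$, let $\gamma(T)=j_{0}$, with $\chi=y=0$. Afterwards $\gamma$ performs a finite positive number of cycles at each of $j=j_{0},j_{0}+1,\ldots$ in turn.

In case (a), $\gamma$ moves with speed $\epsilon_{0}R(20T)$. It performs cycles at $j$ until $(-1)^{j}\chi\geq j$. Every stage takes finite time because $\int R=\infty$.

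In case (b), $\gamma$ moves with speed at most $\epsilon_{0}$, and each cycle at $j$ is given the time $l_{j}/\epsilon_{0}$. We begin the cycles at $j$ only at a time after which $|h'|\leq\epsilon_{0}a_{j}/(2l_{j})$; for $j=j_{0}$ this is a condition on $T_{0}$. Each cycle is directed so as to move $\chi$ towards $-h$. Then $|\chi+h|$ drops by at least $a_{j}/2$ per cycle until it is at most $2a_{j}$, and it stays at most $2a_{j}$ at the ends of later cycles. We leave $j$ only after this has happened. Hence $\chi(T)=-h(T)+o(1)$.

In both cases $\re\gamma(T)\to\infty$ and $y(T)\to0$. If $j_{0}$ is large, then \eqref{ode} gives $|\chi(T)|\leq T/10$ for $T\geq0$.

\smallskip

\emph{The map.} On the strip $|\im\tau|\leq2$, write $T=\re\tau$ and set
\[
\sigma(\tau)=\pi^{-1/2}\int_{\mathbb{R}}\gamma(s)e^{-(\tau-s)^{2}}ds\;,\qquad w(\tau)=e^{-\sigma(\tau)}\;.
\]
For small $\epsilon_{0}$ we have $|\sigma(\tau)-\gamma(T)|<1/8$. In case (a), for $T\geq0$, we also have
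\[
|\sigma(\tau)-\gamma(T)|\leq C\epsilon_{0}\big(R(10T)+e^{-T^{2}/8}\big)\leq R(10T)/4\;.
\]

Define $\chi(\tau)$ and $G_{0}(\tau)$ by continuing along $\gamma$ up to time $T$, and then along the segment from $\gamma(T)$ to $\sigma(\tau)$. By \eqref{ode}, the second step changes $\chi$ and $y$ by $O(|w|)$. The function $\Psi(\tau)$ is holomorphic. By Stokes' theorem and \eqref{mu}, $dY-*dU$, and with it $\overline{\partial}G_{0}$, is bounded by a constant times
\[
(|\gamma'|+|\sigma'|)\min(1,e^{-9T})\;.
\]
For $T\leq T_{0}/2$, we have $\gamma'=0$ and $|\sigma'|\lesssim e^{-T_{0}^{2}/8}$. So $|\overline{\partial}G_{0}|\lesssim e^{-T_{0}}\min(1,e^{-4T})$ on the whole strip.

Solve the $\overline{\partial}$--equation on the strip with the kernel $e^{-\tau^{2}}/(\pi\tau)$, and substitute $\tau=-\log t$. We get a holomorphic function $G_{1}$ on $\Hp$ with $|G_{1}-G_{0}|\lesssim e^{-T_{0}}|k|^{4}$. For a small $\epsilon>0$, define
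\[
f(t)=\big(e^{i\Psi}(G_{1}+\epsilon k),\,w\big)\;.
\]
Then
\begin{equation}\label{rho0f}
-\rho_{0}(f(t))=e^{-\chi}\big(\epsilon\re k+O(e^{-T_{0}}|k|^{4})\big)\;.
\end{equation}
Since $|e^{i\Psi}k|\lesssim|k|^{9/10}$, we have $f(t)\to q$ as $t\to0$. Choose $j_{0}$ large and $\epsilon$ small, and then $T_{0}$ large. Then $f(\Hp)\subset B(q,r/2)$, and $\rho_{0}\circ f\leq-e$ with $e=\epsilon e^{-\chi}|k|^{3}/2$.

Lemma \ref{closing} now provides $\Omega$. By \eqref{depth} and \eqref{rho0f},
\[
\frac{\delta(f(x))}{x}\sim c\,e^{-\chi(\log(1/x))}\;,\qquad x\to0^{+}\;,
\]
where $\chi$ is evaluated along $\gamma$. This is the behavior claimed in (a) and in (b). The point $q$ is weakly pseudoconvex because $\mu^{\pm}$ and $\mu$ vanish at $w=0$ and $v$ is flat at $q$.
\end{proof}

\begin{proof}[Proof of (c)]
Take $\Sigma=\{0\}$ and $R(T)=(1+T)^{-2}$. The function
\[
w(t)=\epsilon\,(2-\log k(t))^{-2}
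\]
is univalent on $\Hp$. For small $\epsilon$, \eqref{mu} gives $\mu_{R}(w(t))\lesssim|k(t)|^{10}$.

Let $t_{j}\to0^{+}$, and put $B_{j}(t)=(t-t_{j})/(t+t_{j})$. Let $\sigma_{j}$ be a smooth positive measure of mass $2\pi t_{j}/j^{2}$ that is radial in the coordinate $B_{j}$ and supported in $\{|B_{j}|\leq e^{-j^{3}}\}$, $j\geq2$. If $t_{j}\to0$ fast enough, then the density of $\sum_{j}w_{*}\sigma_{j}$ is smooth on $\C$. Choose a smooth function $\varphi$ on $\C$ with
\[
\Delta\varphi=4\mu_{R}+\sum_{j}w_{*}\sigma_{j}\;,
\]
and set $\rho_{0}=\varphi(w)-\re z$. Then \eqref{range} holds with $\mu=\mu_{R}$ and $C_{0}=0$, on every ball.

Let $V=V_{0}+\sum_{j}V_{j}\geq0$ be the Green potential on $\Hp$ of $\Delta(\varphi\circ w)$. Here $V_{j}$ is the potential of $\sigma_{j}$, and $V_{0}$ is the potential of the remaining part. Off the support of $\sigma_{j}$ we have $V_{j}=-(t_{j}/j^{2})\log|B_{j}|$, while $V_{j}(t_{j})\geq jt_{j}$. In the variable $k$, the potential $V_{0}$ has bounded Laplacian on a disc. It follows that outside the discs $\{|t-t_{j}|<t_{j}/2\}$,
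\[
|\nabla V|\lesssim(1+|t|)^{-2}\;,\qquad V(x)\lesssim x\quad(x>0)\;.
\]

Write $\varphi\circ w+V=\re G_{1}$ with $G_{1}$ holomorphic. Then $|G_{1}'|\lesssim|w'|+(1+|t|)^{-2}$ outside these discs, and inside them by the maximum principle. Hence $G_{1}$ is bounded and has a limit at $0$.

The map $f=(G_{1}+k,w)$ is bounded, tends to a point $q$ with $\rho_{0}(q)=0$, and satisfies $-\rho_{0}\circ f=V+\re k$. Apply Lemma \ref{closing} on a large ball, with $e=|k|^{3}$. The resulting domain has $M_{\Omega}(e^{-T})\lesssim(1+T)^{-2}$, so \eqref{dini} holds. By \eqref{depth}, $Q(t_{j})\gtrsim j$, while $Q(2t_{j})$ is bounded. As before, $q$ is weakly pseudoconvex. This completes the proof of Theorem \ref{examples}.
\end{proof}

\end{document}
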